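\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A coordinate-free proof of the isomorphism theorem for the
translation planes of scattered polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqt}{\F_{q^t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GaL}{\Gamma L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

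\begin{document}

\maketitle

\begin{abstract}
In \cite{CaLoZa22}, Casarino, Longobardi and Zanella attach a translation plane
$\cA_f$ to every scattered linearized polynomial $f(x)\in\Fqt[x]$. They prove
that for $q>3$ the isomorphisms from $\cA_f$ onto $\cA_{f'}$ are, up to
translations, the $\Fqt$-semilinear bijections taking the graph of $f$ to a
scalar multiple of the graph of $f'$.
Here this theorem is derived from the pigeonhole principle.
An isomorphism of affine planes of order $n$ is determined by its effect on two
points and $\sqrt n+2$ directions, and one application of this fact gives both
additivity and semilinearity. The proof needs no quasifield, no kernel, no
choice of coordinates, and not even Andr\'e's isomorphism theorem.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the solution of the isomorphism problem for
the translation planes that come from scattered linear sets of maximum rank in
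$\PG(1,q^t)$.
Such planes were constructed by Lunardon and Polverino \cite{LuPo01} for the
linear sets of pseudoregulus type, and a further family was studied by Jha and
Johnson \cite{JhJo08}.
The plane $\cA_f$ of an arbitrary scattered polynomial $f(x)$ is introduced in
\cite{CaLoZa22}. The main result there, \cite[Theorem 4.2]{CaLoZa22}, describes
all isomorphisms between two such planes when $q>3$; in particular, $\cA_f$ and
$\cA_{f'}$ are isomorphic exactly when the graphs of $f$ and $f'$ are
$\GaL(2,q^t)$-equivalent. See \cite{LoZa22} for further work on these planes and
\cite{Lo24} for a survey.

The difficulty lies in showing that an isomorphism fixing the origin is
$\Fqt$-semilinear. In \cite{CaLoZa22} a quasifield is constructed and its kernel
is computed, so that Andr\'e's theorem \cite{An54} gives semilinearity over
$\Fq$. Three components are then taken as a coordinate frame, a determinant
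yields a functional equation for certain slopes, and a count shows that these
slopes span $\Fqt$.
Two recent papers contain closely related results.
Muzychuk, Ponomarenko and Yip \cite[Section 3]{MuPoYi26} prove a semilinearity
theorem for isomorphisms of Desarguesian nets. They also establish additivity
first, and then work in coordinates adapted to three directions.
Cossidente, Marino, Pavese, Santonastaso and Sheekey \cite{CoMaPaSaSh26} describe
the intersection of two Desarguesian spreads by means of subgeometries over
subfields.

The proof below starts instead from the remark that the maps $x\mapsto ax+w$,
$a\in\Fqt^*$, are collineations of \emph{every} plane $\cA_f$.
Given an isomorphism $\lambda$ fixing the origin, one may therefore compare the
two isomorphisms
\[
  x\mapsto\lambda(ax+w)\qquad\mbox{and}\qquad x\mapsto b\lambda(x)+\lambda(w).
\]
For a suitable scalar $b$ they agree on two points and on many directions, so they
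are equal. The case $a=1$ gives additivity and the case $w=0$ then gives
semilinearity. No functional equation has to be solved and no subspace or subfield
of slopes is considered.

The ingredients are classical. Lemma \ref{l:rigid} is a form of the bound of Baer
and Bruck on the order of a subplane \cite{Ba46,Br55}. Recovering addition and
scalars from translations and dilatations is the method of Artin
\cite[Chapter II]{Ar57}, and the study of collineations inherited through a net
replacement goes back to Ostrom \cite{Os66}. The components lying in the
Desarguesian spread are counted as in \cite{CaLoZa22}, and the easy implication
is proved as it is there. The contribution of this note is the comparison above.
None of the works quoted is needed in the proofs.

Section \ref{s:notation} fixes the notation, and Section \ref{s:spreads} recalls
the planes $\cA_f$. The theorem is proved in Section \ref{s:iso}
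(Theorem \ref{t:main}).

\section{Notation and preliminaries}\label{s:notation}

Throughout, $q$ is a prime power, $t>1$ is an integer, $n=q^t$ and $\V=\Fqt^2$.
The $\Fqt$-span of $v\in\V$ is written $\la v\ra$, and $\GaL(2,q^t)$ is the group
of the $\Fqt$-semilinear bijections of $\V$.

A \emph{direction} of an affine plane is a parallel class of lines.
In a plane of order $n$ each line has $n$ points, and each direction consists of
$n$ lines partitioning the points.
An \emph{isomorphism} of affine planes is a bijection between the point sets which
induces a bijection between the line sets. It preserves parallelism, hence it maps
directions to directions.

A \emph{planar spread} of $\V$ is a set $\cB$ of $t$-dimensional $\Fq$-subspaces,
the \emph{components}, such that each non-zero vector lies in exactly one of them.
Thus $\#\cB=n+1$. The cosets of the components are the lines of the
\emph{translation plane} $\cA(\cB)$, an affine plane of order $n$ on the point set
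$\V$. A component is identified with the direction formed by its cosets.
The \emph{Desarguesian spread} is $\cD=\{\la v\ra\colon v\in\V,\ v\neq0\}$.

If $\lambda$ is an isomorphism from $\cA(\cB)$ onto $\cA(\cB')$ and $\lambda(0)=0$,
then $\lambda(\cB)=\cB'$ and
\begin{equation}\label{e:parallel}
  \lambda(w+X)=\lambda(w)+\lambda(X)\qquad\mbox{for }w\in\V,\ X\in\cB,
\end{equation}
since each side is the line through $\lambda(w)$ parallel to $\lambda(X)$.

The graph of an $\Fq$-linearized polynomial $f(x)=\sum_ia_ix^{q^i}\in\Fqt[x]$ is
the $t$-dimensional $\Fq$-subspace $U_f=\{(x,f(x))\colon x\in\Fqt\}$.
The polynomial is \emph{scattered} if $\dim_{\Fq}(U_f\cap X)\le1$ for all
$X\in\cD$.

\section{Scattered polynomials and planar spreads}\label{s:spreads}

\begin{definition}\cite[Section 3]{CaLoZa22}
For a scattered polynomial $f(x)\in\Fqt[x]$, put
\[
  \cB_f=\{X\in\cD\colon X\cap U_f=\{0\}\}\cup\{hU_f\colon h\in\Fqt^*\}
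\]
and $\cA_f=\cA(\cB_f)$.
\end{definition}

The following known facts justify the definition, and are checked here for
completeness.

\begin{proposition}\label{p:spread}
The set $\cB_f$ is a planar spread. Moreover:
\begin{enumerate}[(1)]
\item $\cB_f\setminus\cD$ consists of the subspaces $hU_f$, $h\in\Fqt^*$, and
there are $(n-1)/(q-1)$ of them;
\item for $a\in\Fqt^*$ and $w\in\V$, the map $x\mapsto ax+w$ is a collineation of
$\cA_f$ fixing every direction in $\cB_f\cap\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
A vector $v\neq0$ lies in $hU_f$ if and only if $h^{-1}v\in U_f\cap\la v\ra$.
If this intersection is trivial, then $\la v\ra$ is the only member of $\cB_f$
containing $v$. Otherwise it is one-dimensional over $\Fq$, so the $h$ with
$v\in hU_f$ form one coset of $\Fq^*$, and they all give the same subspace.
Hence $\cB_f$ is a planar spread, and $hU_f=h'U_f$ precisely when $h/h'\in\Fq^*$.
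No $hU_f$ belongs to $\cD$, since $f(x)$ is scattered and $t>1$. This proves (1).
Multiplication by $a$ fixes each member of $\cD$ and permutes the subspaces $hU_f$,
which gives (2).
\end{proof}

\section{Isomorphisms between the planes of two scattered polynomials}\label{s:iso}

Let $f(x),f'(x)\in\Fqt[x]$ be scattered. The only tool required is the next lemma,
which holds in any finite affine plane.

\begin{lemma}\label{l:rigid}
Let $\beta$ and $\gamma$ be isomorphisms from an affine plane of order $n$ onto a
second affine plane. If they agree on two distinct points and on $k\ge\sqrt n+2$
directions, then $\beta=\gamma$.
\end{lemma}

\begin{proof}
Call a point or a direction \emph{good} if $\beta$ and $\gamma$ agree on it.
A line is determined by one of its points and its direction. Consequently:
\begin{itemize}
\item[$(*)$] if $PQR$ is a triangle, and $P$, $Q$ and the directions of $PR$ and
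$QR$ are good, then $R$ is good.
\end{itemize}
Let $P$ and $Q$ be the two given points. At least $k-1$ good directions differ from
that of $PQ$. Each ordered pair of distinct ones is the pair of directions of $PR$
and $QR$ for exactly one point $R$ off $PQ$. By $(*)$, there are at least
$(k-1)(k-2)>n$ good points.

A direction has only $n$ lines, so one of them joins two good points.
Hence every direction is good.
A line has only $n$ points, so three of the good points form a triangle.
Any point lies off some side of this triangle, and is therefore good by $(*)$.
\end{proof}

\begin{theorem}\cite[Theorem 4.2]{CaLoZa22}\label{t:main}
Assume $q>3$. The isomorphisms from $\cA_f$ onto $\cA_{f'}$ are precisely the maps
$x\mapsto\lambda(x)+u$, where $u\in\V$, $\lambda\in\GaL(2,q^t)$, and
$\lambda(U_f)=h'U_{f'}$ for some $h'\in\Fqt^*$.
In particular, $\cA_f\cong\cA_{f'}$ if and only if some element of $\GaL(2,q^t)$
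maps $U_f$ onto $U_{f'}$.
\end{theorem}

\begin{proof}
Translations are collineations of $\cA_{f'}$, so it suffices to consider maps
fixing $0$. Let $\lambda$ be an isomorphism with $\lambda(0)=0$, and let
\[
  \cC=\{X\in\cB_f\cap\cD\colon\lambda(X)\in\cD\}.
\]
By Proposition \ref{p:spread}(1), $(n-1)/(q-1)$ components of $\cB_f$ lie outside
$\cD$, and as many have their image outside $\cD$. Since $q\ge4$ and $n\ge16$,
\begin{equation}\label{e:count}
  \#\cC\ge n+1-\frac{2(n-1)}3=\frac{n+5}3\ge\sqrt n+2.
\end{equation}
Fix $v$ with $\la v\ra\in\cC$, so that $\lambda(\la v\ra)=\la\lambda(v)\ra$.

Let $a\in\Fqt^*$ and $w\in\V$. By \eqref{e:parallel} and the injectivity of
$\lambda$, there is a $b=b(a,w)\in\Fqt^*$ with $\lambda(av+w)=b\lambda(v)+\lambda(w)$.
By Proposition \ref{p:spread}(2), both $x\mapsto\lambda(ax+w)$ and
$x\mapsto b\lambda(x)+\lambda(w)$ are isomorphisms from $\cA_f$ onto $\cA_{f'}$,
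and both take each direction $X\in\cC$ to $\lambda(X)$. They also agree at $0$ and
at $v$. Hence, by Lemma \ref{l:rigid},
\begin{equation}\label{e:key}
  \lambda(ax+w)=b\lambda(x)+\lambda(w)\qquad\mbox{for all }x\in\V.
\end{equation}

Take $a=1$ and $w\neq0$. If $b\neq1$, some $x$ satisfies
$(1-b)\lambda(x)=\lambda(w)$, and \eqref{e:key} gives $\lambda(x+w)=\lambda(x)$,
which is impossible. So $b=1$, and $\lambda$ is additive.

Take $w=0$. Then \eqref{e:key} reads $\lambda(ax)=\sigma(a)\lambda(x)$, where
$\sigma(a)=b(a,0)\neq0$. Put $\sigma(0)=0$. Expanding $\lambda(av+a'v)$ and
$\lambda(aa'v)$ shows that $\sigma$ preserves sums and products, so it is an
automorphism of $\Fqt$. Thus $\lambda\in\GaL(2,q^t)$.
In particular $\lambda$ permutes $\cD$, and so it maps $U_f\in\cB_f\setminus\cD$
to a member $h'U_{f'}$ of $\cB_{f'}\setminus\cD$.

For the converse, let $\lambda\in\GaL(2,q^t)$ satisfy $\lambda(U_f)=h'U_{f'}$.
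Then $\lambda$ takes the non-zero scalar multiples of $U_f$ onto those of $U_{f'}$.
It also takes the members of $\cD$ meeting $U_f$ trivially onto those meeting
$h'U_{f'}$, or equivalently $U_{f'}$, trivially. So $\lambda(\cB_f)=\cB_{f'}$, and
$\lambda$, being additive, is an isomorphism.

The last assertion follows because $\lambda$ may be replaced by $(h')^{-1}\lambda$.
\end{proof}

The kernel of $\cA_f$, which is computed beforehand in \cite{CaLoZa22}, can now be
read off.

\begin{corollary}
Assume $q>3$. The collineations of $\cA_f$ fixing $0$ and every direction are the
maps $x\mapsto bx$ with $b\in\Fq^*$; that is, the kernel of $\cA_f$ is $\Fq$.
\end{corollary}

\begin{proof}
These maps clearly fix $0$ and every direction. Conversely, let $\delta$ be such a
collineation and let $\la v\ra\in\cB_f\cap\cD$. Then $\delta(v)=bv$ for some
$b\in\Fqt^*$. The collineations $\delta$ and $x\mapsto bx$ agree on $0$, $v$ and
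the directions in $\cB_f\cap\cD$, so they are equal by \eqref{e:count} and
Lemma \ref{l:rigid}. Finally, $bU_f=U_f$ forces $b\in\Fq^*$.
\end{proof}

\begin{remark}
The proof of semilinearity uses only Proposition \ref{p:spread}(2) and the bound
$\#\cC\ge\sqrt n+2$. It therefore applies unchanged to any two planar spreads
$\cB_1$, $\cB_2$ of $\V$ which are invariant under multiplication by $\Fqt^*$ and
satisfy
\[
  \#(\cB_1\setminus\cD)+\#(\cB_2\setminus\cD)\le n-\sqrt n-1.
\]
The invariance is what makes the argument short. The coordinate arguments of
\cite{CaLoZa22,MuPoYi26} do not use it.
\end{remark}

\begin{remark}
For every $t>1$, the description of the isomorphisms in Theorem \ref{t:main} fails
when $q=3$. The components of $\cA_{x^3}$ are the two axes, the lines $y=mx$ with
$m$ a non-square, and the lines $y=mx^3$ with $m$ a non-zero square.
For a non-square $c$, the additive bijection $(x,y)\mapsto(y,cx^3)$ interchanges
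the axes, takes $y=mx$ to $y=cm^{-3}x^3$, and takes $y=mx^3$ to $y=cm^{-1}x$.
So it is a collineation which does not preserve $\cD$, and it is not
$\Fqt$-semilinear. Maps of this kind are familiar for Andr\'e planes; see e.g.\
\cite[Section 2]{Do21}. No claim is made here about the last assertion of the
theorem when $q=3$.
\end{remark}

\end{document}
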